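\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ovk}{\overline{\kappa}}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}
\title{On the $K(2)$-local homotopy groups of $A_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
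\maketitle

\begin{abstract}
Let $A_1$ be one of the Davis--Mahowald spectra $A_1[01]$ and $A_1[11]$. We determine all differentials in the topological duality spectral sequence for $A_1$, as well as the action of the remaining copy of $\Z_2$ in the Morava stabiliser group on its target. This computes $\pi_*L_{K(2)}A_1$, up to group extensions, in terms of the $tmf$-homology of $A_1$. The spectral sequence does not collapse, and the answer is not free over the exterior algebra on $\zeta$.
\end{abstract}
\tableofcontents

\section*{Introduction}
Davis and Mahowald \cite{DM} showed that $Y=V(0)\wedge C\eta$ has $v_1$-self maps of degree $2$. Their cofibers, denoted by $A_1$, have cohomology free of rank one over $\A(1)$. There are four versions $A_1[ij]$. Here $i=1$ if $Sq^4\colon H^0\to H^4$ is non-zero, and $j=1$ if $Sq^4\colon H^2\to H^6$ is non-zero. They have type $2$ and admit a $v_2^{32}$-self map \cite{BEM}. At the prime $2$ they stand in for the Smith--Toda complex $V(1)$, whose $K(2)$-local homotopy at the prime $3$ \cite{GHM} was a basic step towards understanding the $K(2)$-local category there.

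Pham \cite{Ph22,Ph19} set out to compute $\pi_*L_{K(2)}A_1$ in the following way. Let $E$ be the Lubin--Tate spectrum of the curve $y^2+y=x^3$ over $\F_4$, and put $W=W(\F_4)$. Let $\St$ be the stabiliser group, $\St^1$ the kernel of the reduced determinant, and $\rho$ a generator of $\St/\St^1\cong\Z_2$. There is a fiber sequence
\begin{equation}\label{fib}
E^{h\St}\wedge A_1\longrightarrow E^{h\St^1}\wedge A_1\xrightarrow{\ \rho-1\ }E^{h\St^1}\wedge A_1,
\end{equation}
whose first term has homotopy $W\otimes\pi_*L_{K(2)}A_1$. The resolution of \cite{Bea,BG} gives the topological duality spectral sequence
\[
\mathrm{E}_1^{p,q}=\pi_q(\cE_p\wedge A_1)\Longrightarrow\pi_{q-p}(E^{h\St^1}\wedge A_1),
\]
where $\cE_0=E^{hG_{24}}$, $\cE_1=\cE_2=E^{hC_6}$ and $\cE_3\simeq\Sigma^{48}E^{hG_{24}}$. Pham computed the outer lines in \cite{Ph22}. In \cite{Ph19} he proved that the $tmf$-Hurewicz map of $A_1$ is surjective, so that no differential leaves the $0$-line. This leaves open the other differentials and the map $\rho-1$. We determine both when $j=1$.

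Put $T=L_{K(2)}(tmf\wedge A_1)$. Let $w\in\pi_{45}S^0$ be the class of Adams filtration $9$, whose image in $\pi_{45}tmf$ is $\eta_1\ovk$. For $A_1[01]$ define
\[
k_q=\begin{cases}
0& q\equiv 1,2,7,13,16,19,25,30,31,33,47\pmod{48},\\
2& q\equiv 6,9,20,23,26,40\pmod{48},\\
1&\text{otherwise.}
\end{cases}
\]
For $A_1[11]$ use the same numbers, but increase $k_q$ by one for $q\equiv7,38$.

\begin{Theorem}\label{main}
Let $A_1$ be $A_1[01]$ or $A_1[11]$. For every integer $n$,
\[
|\pi_nL_{K(2)}A_1|=|\pi_nT|\cdot|\pi_{n+1}(T/w)|\cdot|\pi_{n-44}T|\cdot2^{\,k_{n+1}+2k_{n+2}+k_{n+3}}.
\]
\end{Theorem}

\noindent This is the numerical form of the next two theorems, which also identify the classes.

\begin{Theorem}\label{tdss}
For these two versions, the only non-zero differentials in the topological duality spectral sequence are $d_1\colon\mathrm{E}_1^{1,q}\to\mathrm{E}_1^{2,q}$ with
\[
q\equiv12\pmod{48}\ \text{ for }A_1[01],\qquad q\equiv6,12,37\pmod{48}\ \text{ for }A_1[11].
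\]
Each has image $\F_4$. The $W$-modules $\mathrm{E}_\infty^{1,q}$ and $\mathrm{E}_\infty^{2,q}$ have length $k_q$.
\end{Theorem}

\begin{Theorem}\label{rho}
For these two versions, every class of $\mathrm{E}_\infty^{p,*}$ with $p\le2$ has a representative fixed by $\rho$. The edge homomorphism maps the image of $\rho-1$ isomorphically onto $w\cdot\pi_*(E^{hG_{24}}\wedge A_1)$, which is non-zero.
\end{Theorem}

In particular, $w$ on the bottom cell is killed by $\zeta\in\pi_{-1}L_{K(2)}S^0$ but is not a multiple of $\zeta$. So $\pi_*L_{K(2)}A_1$ is not free over the exterior algebra on $\zeta$, in contrast with $V(1)$ at odd primes. We know of no earlier computation of this kind at the prime $2$ for a finite spectrum whose $K(2)$-local Adams--Novikov $\mathrm{E}_2$-term has unbounded filtration. For the spectra $Z$ studied in \cite{BE} that filtration is bounded.

There are limits to the result. We do not solve the additive extensions, and we treat multiplication by $\eta_1\ovk$ on $tmf_*A_1$ as input. For the versions with $j=0$ we obtain only the differential $d_1$ on the $1$-line and the action of $\rho$ on the $3$-line.

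The main idea concerns the two middle lines. In any three consecutive stems, the homotopy of $E^{hC_6}\wedge A_1$ occupies at most two adjacent filtrations of the $C_2$-equivariant Adams spectral sequence, whereas $\rho-1$ raises this filtration by two. We realise generators and relations for the group $\St^1$ by a filtered cell complex, on which $\rho-1$ has the same property up to four constants. Classes in stems $11$ and $19$ then show that these constants vanish. On the $3$-line, $\rho-1$ turns out to be multiplication by $w$. The importance of the $45$-stem was noticed by Mahowald and exploited in \cite{BG}.

The additive structure of $\pi_*(E^{hC_6}\wedge A_1)$ and the first differential on the $1$-line were also studied in Pham's Strasbourg thesis. We claim no novelty for the former.

\medskip\noindent\textbf{Convention.} Spectra are localised at $2$. Maps between fixed point spectra of subgroups of $\St$ are $W$-linear, and $F(-,-)$ is the spectrum of such maps. The augmentation ideal of a group $H$ is $I(H)$. Since $v_2^{32}$ is a $K(2)$-local equivalence, it suffices to prove the theorems in large stems.

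\section{Background and tools}
\subsection{The topological duality resolution}
The following facts on $\St$ are in \cite{Bea}. Let $F_n\subset\St$ consist of the elements congruent to $1$ modulo the $n$-th power of the maximal ideal of the endomorphism ring. Let $\omega\in W^\times\subset\St$ generate $C_3$. There are elements $\alpha,\pi\in W^\times$ of determinants $-1$ and $3$, both congruent to $1+2\omega$ modulo $4$. We take
\[
\rho=\alpha\pi\in F_4,\qquad G=\pi G_{24}\pi^{-1}=Q_8\rtimes C_3 .
\]
Let $\mathbf{i},\mathbf{j},\mathbf{k}\in Q_8$ be the usual elements, permuted by $C_3$. The group $F_1\cap\St^1$ is topologically generated by $Q_8$ and $\alpha$, and $F_1/F_3=Q_8\times C_2$, with $\alpha$ generating the second factor. Let $K$ be generated by $\alpha$ and $F_3$. Then $K^1=K\cap\St^1$ is a Poincar\'e duality group of dimension $3$, and $\St^1=K^1\rtimes G$. The determinant modulo $4$ gives a class $\chi\in H^1(\St,\F_2)$. It spans $H^1(\St^1,\F_2)$, and its square is non-zero on $\St^1$ and zero on $K^1$.

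Put $\X=E^{h\St^1}$, $R=E^{hC_2}$, $\Lambda=W[[F_1]]$, and $C=[-1]-1\in\Lambda$. Recall that $\pi_dR=0$ for $d\equiv-1,-2,-3\pmod{16}$.

\begin{Theorem}[\cite{Bea,BG}]\label{res}
There is a tower $\X_3\to\X_2\to\X_1\to\X_0=\X$ with layers $\Sigma^{-p}\cE_p$, realising the algebraic duality resolution. The maps between the layers are
\[
E^{hG_{24}}\xrightarrow{1-\alpha}E^{hC_6}\xrightarrow{\ \Theta\ }E^{hC_6}\xrightarrow{\tr\circ(\alpha-1)}\Sigma^{48}E^{hG}.
\]
Here $\tr$ is the transfer preceded by the periodicity equivalence given by $\Delta^2$. The element $\Theta$ lies in $\Z_2[[F_1\cap\St^1]]^{C_3}$ and, up to a unit of this ring,
\[
\Theta\equiv(\alpha-1)+2+(1+\mathbf{i}+\mathbf{j}+\mathbf{k})\pmod{4,\ I(F_3)}.
\]
\end{Theorem}

\noindent The unit absorbs the automorphism that occurs in Beaudry's description of the last map. Let $\psi\colon R\to\cE_3\to\Sigma^3\X$ be the transfer followed by the inclusion of the top layer.

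\begin{Lemma}\label{dual}
\begin{itemize}
\item[(a)] The complex $\pi_dF(R,\cE_\bullet)$ is exact except at its last term. For $\xi\in\Lambda$, we have $(\alpha-1)\xi\in I(Q_8)\Lambda$ if and only if $\xi\in\Theta\Lambda+C\Lambda$.
\item[(b)] Composition with $\psi$ identifies $\pi_dF(R,\Sigma^3\X)$ with the $\St^1$-coinvariants of $\pi_dF(R,R)$, and $\rho\psi=\psi\rho$.
\item[(c)] For $d=0,1$ we have $\pi_dF(R,\Sigma^3\X_1)\cong\pi_dF(R,\Sigma^3\X)$.
\end{itemize}
\end{Lemma}
\begin{proof}
By \cite[\S2]{GHMR}, $M=\pi_dF(R,R)$ is the induced module $\pi_dR[[\St/C_2]]$. So $\pi_dF(R,\cE_\bullet)$ is obtained by mapping the algebraic resolution into $M$, and it computes $H^*(\St^1/C_2,M)$. The group $\St^1/C_2$ is a compact $2$-adic Lie group of dimension $3$. The adjoint action has determinant one, so $\St$ acts trivially on the dualising module. Hence this cohomology is concentrated in degree $3$, where it is the module of coinvariants, compatibly with $\rho$. This gives (b) and the first part of (a). The same argument for $(F_1\cap\St^1)/C_2$ and $M=\Lambda/C\Lambda$ gives the second part. Part (c) holds because $\pi_dF(R,\cE_0)=0$ for $-3\le d\le-1$.
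\end{proof}

We use the following results on $tmf\wedge A_1$, valid for all versions.

\begin{Theorem}[\cite{Ph22,Ph19}]\label{pham}
\begin{itemize}
\item[(a)] $\Ext_{\A(2)_*}(H_*A_1)$ is the sum of two pieces. The first is the free $\F_2[g,w_2]$-module on classes whose (stem, filtration) are
\begin{gather*}
(0,0),(5,1),(6,1),(11,2),(15,3),(17,3),(21,4),(23,4),\\
(30,6),(32,6),(36,7),(38,7),(42,8),(47,9),(48,9),(53,10).
\end{gather*}
The second is killed by $g$. It is the free $\F_2[w_2]$-module on $h_2$ times the first eight classes and $h_2^2$ times those in stems $0,6,17,23$. Here $g$ and $w_2$ lie in $(20,4)$ and $(48,8)$.
\item[(b)] The map $\Ext_{\A_*}(H_*A_1)\to\Ext_{\A(2)_*}(H_*A_1)$ is onto. Its source vanishes in stem $11$ above filtration $2$, and a lift of the class $(11,2)$ is a permanent cycle.
\item[(c)] The map $\pi_*A_1\to tmf_*A_1$ is onto, and $tmf_nA_1\cong\pi_nT$ for $n\ge0$.
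\end{itemize}
\end{Theorem}

\subsection{The Real Adams filtration}
Let $B=tmf_1(3)$. It is a $C_2$-equivariant $E_\infty$-ring and a form of $BP\mathbb{R}\langle2\rangle$ \cite{HM}, and $E^{hC_3}$ is obtained from $L_{K(2)}B$ by extending scalars to $W$. Write $E_*=W[[u_1]][u^{\pm1}]$ with $u^3=v_2$ and $u_1u=v_1$. We filter $E_*$ by \emph{order}, with
\[
\ord u=1,\qquad\ord u_1=2,\qquad\ord2=3 .
\]
On $\pi_*B$ this is three times the Adams filtration. We write $v_0$ for the class of $2$ in the associated graded. We have $\pi_0R=E_0$ and $\pi_dR=\beta^dE_0/2$ for $d=1,2$, and we give $\beta$ order $1$. Let $R_m$, for $m\in\Z/3$, be the summand of $R$ on which $C_3$ acts as on $u^m$. Thus $R_0=E^{hC_6}$.

For $0\le d\le2$, an \emph{operator} of degree $d$ is an element $\phi=\sum c_gg$ of $\cR_d=\pi_dR[[\St]]$. Let $t^I$ run through the monomials in the $t_n\in BP_*BP$, viewed as functions $\St\to E_*$, where $g(v)=\eta_R(v)(g)$. Define
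\[
\ord\phi=\min_{I,\ 0\le k\le2}\Big(\ord\big(\textstyle\sum_gc_g\,g(u)^k\,t^I(g)\big)-k\Big).
\]
An operator from $R_{m}$ to $R_{m'}$ has order congruent to $m'-m$ modulo $3$.

\begin{Proposition}\label{cat}
There are a stable $\infty$-category $\cC$, an exact functor $\Gamma$ from $\cC$ to spectra, and objects $B\wt m$, $m\in\Z$, with $\Gamma B\wt m=R_{-m}$ and the following properties.
\begin{itemize}
\item[(a)] For $d=0,1$, the group $[\Sigma^dB\wt m,B\wt{m'}]$ consists of the operators of degree $d$ from $R_{-m}$ to $R_{-m'}$ of order at least $m-m'-3d$. This is compatible with composition and with $\Gamma$.
\item[(b)] $\gr\cR_0$ is free over $\F_4[v_0,u_1]$, and $\gr\cR_d=\beta^d\gr\cR_0/v_0$ for $d=1,2$. On each $R_m$, the quotient $\gr\cR_0/(v_0,u_1)$ is the dual of the Hopf algebra $\F_4[t_1,t_2,\dots]/(t_n^4)$, with $t_n$ in degree $2^n-1$ and $\Delta t_n=\sum t_k\otimes t_{n-k}^{2^k}$.
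\item[(c)] For $\ell\in3\Z$ there are homology theories $\Pi^\ell_*$ on $\cC$, with natural maps
\[
\Pi^{\ell+3}_qM\to\Pi^\ell_qM\to\pi_q(\Gamma M\wedge A_1).
\]
The group $\Pi^\ell_qB\wt m$ consists of the classes of $\pi_q(R_{-m}\wedge A_1)$ of order at least $\ell-m-3q$.
\end{itemize}
\end{Proposition}

\noindent In (c), order is again three times the Adams filtration, with $u$ of order $1$. We call $m$ the \emph{weight} of $B\wt m$ and $\ell$ the \emph{level}.

\begin{proof}
We use the filtered model of the Adams spectral sequence, as in \cite{GIKR,Pst}. Let $H$ be the Borel mod $2$ Eilenberg--Mac Lane $C_2$-spectrum. Then $H_\star=\F_2[a,\mu^{\pm1}]$, with $|a|=-\sigma$ and $|\mu|=1-\sigma$. For a $C_2$-spectrum $Z$ and a virtual representation $V$, put
\[
\sF Z(V)=\mathrm{Tot}\ \tau_{\ge*}\big(S^{-V}\wedge H^{\wedge\bullet+1}\wedge Z\big)^{C_2},
\]
with scalars extended to $W$. This is a complete filtered spectrum. The group $\pi_d$ of its $n$-th layer is the Adams $\mathrm{E}_2$-term of $Z$ in stem $V+d$ and filtration $n-d$. The functor $\sF$ is lax symmetric monoidal, and we let $\cC$ be the category of complete $\sF S^0$-modules.

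Looking at layers, we see that $\sF$ preserves filtered colimits, and cofiber sequences that are short exact on $H_\star$. The spectra $A_1$, $BP\mathbb{R}$ and $B$ are built from representation spheres by these operations, with free homology at each step. So $\sF Z\otimes\sF Z'\simeq\sF(Z\wedge Z')$ when $Z$ is one of them.

By change of rings \cite{HK,Hil}, the $\mathrm{E}_2$-term of $B\wedge Z$ is the homology of
\begin{equation}\label{koszul}
H_\star Z[v_0,\bar v_1,\bar v_2],\qquad d=v_0Q_0+\bar v_1Q_1+\bar v_2Q_2 .
\end{equation}
For $Z=S^0$ the spectral sequence collapses. Invert $\bar v_2$ and consider the stems $k(1+\sigma)+d$. There we find $\F_4[v_0,\bar v_1,\bar v_2^{\pm1}]$ for $d=0$, and $a^d\F_4[\bar v_1,\bar v_2^{\pm1}]$ for $d=1,2$.

Let $\tilde B=\sF B[\bar v_2^{-1}]$. Put $B\wt m(V)=\tilde B(V+m(1+\sigma))$, and let $\Gamma M$ be the colimit of $M(0)$. Completion for the Adams filtration is completion at $(2,u_1^3)$, so $\Gamma B\wt m$ is the $K(2)$-localisation of $(S^{-m(1+\sigma)}\wedge B)^{hC_2}$ over $W$. Division by $\bar u^m$ identifies it with $R_{-m}$. Here $\bar u$ is the Real refinement of $u$, and $\beta=a\bar u$.

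The $\mathrm{E}_2$-term of $B\wedge BP\mathbb{R}$ is polynomial over that of $B$ on classes $\bar t_n$. In it, $\eta_R(\bar v_{n+2})$ is detected by
\[
v_0\bar t_{n+2}+\bar v_1\bar t_{n+1}^{\,2}+\bar v_2\bar t_n^{\,4}.
\]
With $\bar v_2$ inverted these form a regular sequence with leading terms $\bar t_n^{\,4}$. Hence $\tilde B\otimes\sF B$ is the free $\tilde B$-module on the $\bar t^I$ with all exponents at most $3$. Maps $\sF B\to\tilde B$ are therefore arbitrary families of values on these monomials. They extend uniquely to $\tilde B$, because $\eta_R(\bar v_2)\equiv\bar v_2$ modulo $(v_0,\bar v_1)$ acts invertibly on such families.

The same monomials form a topological basis of $E_*B$. So these families are the operators in (a), and (b) follows as well. For the compatibilities, note that $\cR_0$ acts faithfully on $E_*$, since $BP_*BP\otimes\mathbb{Q}$ is generated by its two units. It follows that $\pi_0F(R,R)=\cR_0/C\cR_0$ acts faithfully on $\pi_*R$. On coefficients, both descriptions of an operator are given by $\eta_R$. Operators of degree one are multiples of $a$, so they are covered too.

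Finally, let $\Pi^\ell_qM$ be $\pi_q$ of stage $\ell/3$ of $(M\otimes\sF A_1)(0)$. Part (c) then says that the localised Adams spectral sequence of $B\wedge A_1$ collapses. This is checked in Proposition \ref{basis}.
\end{proof}

Shifting the filtration by two steps gives an autoequivalence $M\mapsto M\wt{-6}$ of $\cC$. It lowers all weights by $6$ and does not change $\Gamma M$.

\subsection{Generators and relations for the augmentation ideal}
For $g=\mathbf{i},\mathbf{j},\mathbf{k}$ write $t_1(g)\equiv\tau_gu$ modulo $(2,u_1)$. The $\tau_g$ are the three cube roots of unity. Put
\[
D_1=\sum_g\tau_g^{-1}g,\qquad D_2=\sum_g\tau_g^{-2}g,\qquad D_3=\alpha-1 .
\]
The first two generate $I(Q_8)$, and the three together generate $I(F_1\cap\St^1)$, as right ideals.

\begin{Lemma}\label{orders}
\begin{itemize}
\item[(a)] $D_n$ has order $n$. The leading terms of $D_1$ and $D_2$ on $R_0$ are dual to $t_1$ and $t_1^2$.
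\item[(b)] $\ord(\rho-1)\ge6$. For some $b\in W$, we have $D_3\equiv bC+u_1D_1$ modulo order $6$.
\item[(c)] $\gr W[Q_8]$ is free over $\F_4[v_0]$, and its quotient by $v_0$ is $\F_4\otimes\A(1)$, with $D_n\mapsto Sq^n$. As left modules, $\gr\cR_0$ is free over $\gr W[Q_8]$, and $\gr\cR_1$ is free over $\F_4\otimes\A(1)$.
\end{itemize}
\end{Lemma}
\begin{proof}
For $n=1,2$, part (a) is immediate from the definitions. Let $g\in W^\times\cap F_2$. As $g$ commutes with $C_3$, we have $t_1(g)\equiv cv_1$ and $t_2(g)\equiv bv_2$ modulo order $6$, with $b,c\in\F_4$. The map $g\mapsto b$ is an isomorphism $F_2/F_3\to\F_4$, and it sends $-1$ to $1$. The formula for $\eta_R(v_3)$ gives
\[
v_2^2t_1+v_1t_2^2+v_2t_1^4\equiv0\pmod{2,v_1^2},
\]
so $c=b^2$. The formula for $\eta_R(v_2)$ gives $g(u)/u\equiv1+2b$ modulo order $6$. All other non-constant $t^I(g)$ have order at least $6$. Therefore
\[
g-1\equiv bC+(b+b^2)u_1D_1
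\]
modulo order $6$. We have $b=0$ for $\rho$, and $b+b^2=1$ for $\alpha$. This proves (b) and the rest of (a).

In the Hopf algebra of Proposition \ref{cat}(b), $D_1$ and $D_2$ generate a sub-Hopf algebra $\F_4\otimes\A(1)$. So eight monomials in $D_1,D_2$ form a basis of $W[Q_8]$ with independent leading terms. A connected Hopf algebra is free over a sub-Hopf algebra. Filtering by powers of $v_0$ and then of $u_1$ gives (c).
\end{proof}

A \emph{relation} is a column $\xi=(\xi_1,\xi_2,\xi_3)$ over $\cR_0$ with $\sum D_n\xi_n=0$. It has \emph{weight} $m$ if $\ord\xi_n\ge m-n$ for all $n$. We always replace elements by their component in the $C_3$-eigenspace prescribed by the weight.

By Lemma \ref{orders}(c), the two defining relations of $\A(1)$ lift to relations $r_2,r_4$ over $W[Q_8]$. They have weights $2$ and $4$ and third entry zero, and the second entry of $r_4$ has leading term $D_2$. By freeness, every relation of weight $m$ with third entry zero has the form
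\begin{equation}\label{strict}
r_2\phi_2+r_4\phi_4,\qquad\ord\phi_k\ge m-k .
\end{equation}
Write $C=D_1c_1+D_2c_2$ with $c_n\in W[Q_8]$ of order $3-n$. Since $C$ is central, $r_6=(-c_1D_3,-c_2D_3,C)$ is a relation of weight $6$.

\begin{Proposition}\label{alg}
There are a relation $\vartheta=(\vartheta_1,\vartheta_2,\Theta)$ over $\Lambda$ of weight $6$, and a $3\times3$ matrix $f$ over $\Lambda$, such that
\[
(\rho-1)D_n=\sum_lD_lf_{ln},\qquad\ord f_{ln}\ge n-l+6,
\]
and
\[
f\vartheta=r_2\phi_2+r_4\phi_4+r_6\phi_6+\vartheta\phi,\qquad\ord\phi_k\ge12-k,\quad\ord\phi\ge6 .
\]
We may add any $W$-multiple of $r_4D_2$ to $\vartheta$.
\end{Proposition}
\begin{proof}
Give $D_1,D_2,D_3,2,\rho-1$ the weights $1,2,3,3,6$. Let $\Lambda^m$ be the closed span of their products of weight at least $m$. Its elements have order at least $m$, and the character of $C_3$ on $\Lambda^m/\Lambda^{m+1}$ determines $m$ modulo $3$. Put $\cI^m=\sum D_n\Lambda^{m-n}$.

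\textbf{Step 1.} If $g-1\in\cI^m$ and $h-1\in\cI^n$, then $[g,h]-1\in\cI^{m+n}$ and $g^2-1\in\cI^{\min(2m,m+3)}$. The group $F_3\cap\St^1$ is normally generated by $\alpha^2$ and the $[g,\alpha]$ with $g\in Q_8$, so it lies in $1+\cI^4$. Every element of $F_5\cap\St^1$ is the square of an element of $F_3\cap\St^1$, so it lies in $1+\cI^7$.

Since $[\rho,Q_8]\subset F_5\cap\St^1$, we get $\rho D_n\rho^{-1}-D_n\in\cI^7$ for $n=1,2$. For $n=2$, the action of $C_3$ improves this to $\cI^8$. Also $\rho$ commutes with $D_3$. This gives $f$, with $f_{ln}\in\Lambda^{n-l+6}$. It also shows that the kernel of $\Lambda\to\Lambda'=W[Q_8\times C_2]$ lies in $\Lambda^4$.

\textbf{Step 2.} In $W[Q_8/C_2]$ we have $D_1^2=2D_2$, $D_2^2=2D_1$ and $D_2D_1=4-(1+\mathbf{i}+\mathbf{j}+\mathbf{k})$. So $\Theta\in\Lambda^3$, and
\begin{equation}\label{theta}
\Theta\equiv2+D_3+D_2D_1\pmod{\Lambda^6+C\Lambda}.
\end{equation}
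By Lemma \ref{dual}(a), there is a relation over $\Lambda$ with third entry $\Theta$. Over $\Lambda'$ there is one of weight $6$, because the seven non-constant basis monomials span $I(Q_8)$. Over $\Lambda'$ the two differ by a combination of $r_2$ and $r_4$, which we lift and subtract. Now $\vartheta_1,\vartheta_2\in\Lambda^4$, and the action of $C_3$ gives $\vartheta_1\in\Lambda^5$. Only these two facts about $\vartheta_1,\vartheta_2$ are used below.

\textbf{Step 3.} The column $f\vartheta$ is a relation of weight $12$, and its third entry lies in $\Lambda^9$. By Lemma \ref{dual}(a), this entry is $\Theta\phi+C\phi_6$ with $\phi,\phi_6\in\Lambda^{C_3}$.

The associated graded of $\Lambda'/C\Lambda'$ is
\[
\F_4[v_0,D_1,D_2,D_3]/(D_1^2,\ D_2^2+v_0D_1,\ D_3^2+v_0D_3).
\]
Multiplication by $v_0+D_3+D_1D_2$ is injective on its degree $0$ part and on its degree $3$ part, which is spanned by $v_0$, $D_3$ and $D_1D_2$. So, after moving a multiple of $C$ into the second summand, we have $\phi\in\Lambda^6$.

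Then $C\phi_6\in\Lambda^9$. The quotient $\Lambda^3/\Lambda^4$ is spanned by $2$, $D_3$, $D_1D_2$ and $C+2$, and $C(C+2)=0$. The elements $C$, $2C$, $CD_3$ and $CD_1D_2$ have independent leading terms in $\gr\Lambda'$, since $C$ maps to $Q_1\in\A(1)$. Thus we may take $\phi_6\in\Lambda^6$. Finally, apply \eqref{strict} to $f\vartheta-\vartheta\phi-r_6\phi_6$.
\end{proof}

\section{The $K(2)$-localisation of $A_1$}
\subsection{The homotopy of $E^{hC_6}\wedge A_1$}
Let $x_0,x_1,x_2,x_3,y_3,x_4,x_5,x_6$ be the basis of $H_*A_1$ indexed by degree, with $x_3$ dual to $Sq^2Sq^1$ and $y_3$ dual to $Sq^3$. The transposed squares act by
\begin{align*}
Sq^1_*&\colon\quad x_1\mapsto x_0,\quad y_3\mapsto x_2,\quad x_4\mapsto x_3,\quad x_6\mapsto x_5,\\
Sq^2_*&\colon\quad x_2\mapsto x_0,\quad x_3\mapsto x_1,\quad x_4\mapsto x_2,\quad x_5\mapsto y_3,\quad x_6\mapsto x_4 .
\end{align*}
Put $z=\mu/a$. For $x\in H_*A_1$ let $X=\sum z^k(\overline{Sq}{}^k)_*x$, where the bar denotes conjugation in $\A$. We use $\overline{Sq}{}^3=Sq^2Sq^1$, $\overline{Sq}{}^4=Sq^4+Sq^3Sq^1$, $\overline{Sq}{}^5=Sq^4Sq^1$ and $\overline{Sq}{}^6=Sq^4Sq^2$. Then
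\[
\begin{array}{ll}
X_0=x_0,&Y_3=y_3+zx_2,\\
X_1=x_1+zx_0,&X_4=x_4+zx_3+z^2x_2+(i+1)z^4x_0,\\
X_2=x_2+z^2x_0,&X_5=x_5+z^2y_3+z^3x_2+z^4x_1+z^5x_0,\\
X_3=x_3+z^2x_1+z^3x_0,\qquad&X_6=x_6+zx_5+z^2x_4+z^3x_3+(j+1)z^4x_2+jz^6x_0 .
\end{array}
\]
We let $Sq^1_*$ and $Sq^2_*$ act on capital letters as they do on small ones.

\begin{Proposition}\label{basis}
For every version, $\gr\pi_*(R\wedge A_1)$ has an $\F_4$-basis consisting of the classes $X[n]=\bar u^{n+8l}\mu^{8l}a^nX$, with $l\in\Z$ and $n$ in the following range.
\[
\begin{array}{c|cccccccc}
X&X_0&X_1&X_2&X_3&Y_3&X_4&X_5&X_6\\\hline
\text{least }n&0&1&2&3&1&4-2i&5&4+2j\\
\text{greatest }n&4+2i&5&8-2j&9&7&8&9&10
\end{array}
\]
The class $X[n]$ has order $n+8l$ and stem $n+|X|+16l$. When it lies in $R_0$, its stem is $17n+|X|$ modulo $48$. Symbols above the range are zero, and in the associated graded
\begin{gather*}
\beta X[n]=X[n+1],\qquad D_1X[n]=(Sq^1_*X)[n+1],\\
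D_2X[n]=(Sq^2_*X)[n+2]+n\,u_1X[n],\qquad D_3=u_1D_1,\\
u_1X_2[n]=iX_0[n+2],\qquad u_1X_3[n]=u_1Y_3[n]=X_1[n+2],\\
u_1X_5[n]=(X_3+Y_3)[n+2],\qquad u_1X_0[n]=0\quad(n\ge1).
\end{gather*}
Multiplication by $2$ is zero on basis elements, except for
\begin{gather*}
Y_3[1]\mapsto(i+1)X_0[4],\qquad X_3[3]\mapsto X_0[6],\qquad X_4[2]\mapsto X_1[5],\\
X_5[5]\mapsto X_2[8],\qquad X_6[4]\mapsto Y_3[7],\qquad X_6[6]\mapsto jX_3[9].
\end{gather*}
\end{Proposition}
\begin{proof}
The group $H_\star A_1$ is spanned by the $a^nz^kx$ with $k\le n$. We first invert $a$. The geometric fixed points of $BP\mathbb{R}$ are $H\F_2$. So for $Z$ with trivial action, the map $BP\mathbb{R}\to H$ gives a natural multiplicative map $H_*Z\to a^{-1}H_\star Z$, whose image is killed by all $Q_k$. In cohomology it sends the Euler class $x$ of a real line bundle to $x+zx^2$, which is the Euler class of the complexification divided by $a$. So it is the total square in cohomology, and it is $x\mapsto X$ in homology.

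By \cite{HK}, the coaction sends $z$ to $z+\tau_0$, and $\tau_k^2=a\tau_{k+1}$ modulo the $\xi$'s. Hence $Q_k=a^{2^k-1}\partial_k$, where
\[
\partial_k(z^mX)=\binom m{2^k}z^{m-2^k}X .
\]

The module $H_\star A_1$ is free over the exterior algebra on $Q_0,Q_1$, since this holds modulo $a$. So, with $\bar v_2$ inverted, \eqref{koszul} computes the $Q_2$-homology of $\ker Q_0\cap\ker Q_1$. This subgroup consists of the $a^nP$, where $P$ is a combination of the $z^{4m}X$ whose degree in $z$ is at most $n$. The cycles are spanned by the $\mu^{8l}a^nX$ with $n\ge\deg_zX$. This gives the first row of the table.

The class $a^nX$ is a boundary exactly when $z^4X$ can be brought to degree at most $n-3$ by adding terms $z^{8m}X'$. The smallest degrees are attained by
\begin{gather*}
z^4X_0+(i+1)X_4,\quad z^4X_1+X_5,\quad z^4X_2+jX_6,\quad z^4X_3,\quad z^4Y_3,\\
z^4X_4+(i+1)z^8X_0,\quad z^4X_5+z^8X_1,\quad z^4X_6+jz^8X_2 .
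\end{gather*}
They are $2+2i$, $3$, $6-2j$, $7$, $5$, $6$, $7$, $8$. This gives the second row.

Define the \emph{height} of a class to be twice its order minus its stem. The height of $X[n]$ is $n-|X|$, so
\begin{equation}\label{height}
-2\le\text{height}\le6 .
\end{equation}
An Adams differential would raise the height by at least $13$. So the spectral sequence collapses.

The operation dual to $\bar t_1^{\,k}$ acts on $a^nX$ as $a^kSq^k_*$, as one sees on geometric fixed points. For $k\le2$ it commutes with $\mu^8$. The leading term of $\eta_R(\bar v_2)$ is $\bar v_2+\bar v_1\bar t_1^{\,2}+v_0\bar t_2$. The Cartan formula now gives $D_1$ and $D_2$. The formula for $D_3$ follows from Lemma \ref{orders}(b), since $C$ acts as zero on $R$.

Suppose that $P$ differs from $zX$ by terms $z^{4m}X'$ and has degree at most $n$. Applying $d$ to $a^nP$ in \eqref{koszul} gives $v_0a^nX=\bar v_2a^{n+3}\partial_2P$. If $n>\deg_zX$, we take $P=zX$ and get zero. If $n=\deg_zX$, then either the target group vanishes or $P$ is one of
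\begin{gather*}
zY_3+X_4+(i+1)z^4X_0,\quad zX_3+z^4X_0,\quad zX_4+X_5+z^4X_1\ \ (i=1),\\
zX_5+z^4X_2,\quad zX_6+z^4Y_3\ \ (j=0),\quad zX_6+z^4X_3\ \ (j=1).
\end{gather*}
In the same way $\bar v_1a^nX=\bar v_2a^{n+2}\partial_2P$, if $P$ differs from $z^2X$ by such terms and has degree less than $n$. Here we take
\[
z^2X_2+X_4+iz^4X_0,\quad z^2X_3+z^4X_1,\quad z^2Y_3+X_5+z^4X_1,\quad z^2X_5+z^4(X_3+Y_3).
\]
For $n\ge1$, the product $u_1X_0[n]$ lies in a zero group.
\end{proof}

We will often use the following consequence of \eqref{height}.
\begin{equation}\label{vanish}
\parbox{0.85\textwidth}{\itshape If there is a non-zero class of order $o$ in stem $q$, then all classes of order at least $o+6$ in stems $q$, $q+1$ and $q+2$ vanish.}
\end{equation}
In particular, an operator of order $3$ on $R_0$ acts on $\pi_*(R_0\wedge A_1)$ through its leading term.

\begin{Proposition}\label{d1}
On $\pi_*(E^{hC_6}\wedge A_1)$, the operator $\Theta$ is zero on all basis elements except the following. Stems modulo $48$ are in parentheses.
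\[
\begin{array}{lll}
i=1:&X_3[3]\mapsto X_0[6]\ \ (6),&Y_3[2]\mapsto X_0[5]\ \ (37);\\
j=1:&X_6[6]\mapsto X_3[9]\ \ (12);\\
j=0:&X_5[5]\mapsto X_2[8]\ \ (42),&X_6[5]\mapsto X_3[8]\ \ (43).
\end{array}
\]
\end{Proposition}
\begin{proof}
By \eqref{theta}, $\Theta$ acts as $2+(u_1+D_2)D_1$. Hence
\[
\Theta X[n]=2X[n]+(Sq^2_*Sq^1_*X)[n+3]+n\,u_1(Sq^1_*X)[n+1].
\]
The last two terms add up to $(1+ni)X_0[n+3]$ for $Y_3$, to $(1+n)X_1[n+3]$ for $X_4$, and to $(nX_3+(n+1)Y_3)[n+3]$ for $X_6$. They vanish in the other cases. Adding $2X[n]$ gives the list.
\end{proof}

\subsection{Some classes in low stems}
If a class of $\pi_*(\X\wedge A_1)$ is lifted to $\X_p\wedge A_1$, we call its image in $\pi_*(\cE_p\wedge A_1)$ its \emph{component} on line $p$. The image of $\pi_*L_{K(2)}A_1$ is fixed by $\rho$.

\begin{Proposition}\label{tests}
The following hold for every version, up to units and terms of higher order.
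\begin{itemize}
\item[(a)] There is a class in $\pi_{10}L_{K(2)}A_1$ with component $X_5[6]$ on line $1$.
\item[(b)] The class $\tr(X_1[4])\in\pi_{21}(\cE_3\wedge A_1)$ is non-zero.
\item[(c)] There is a class $\xi\in\pi_{19}A_1$ with component $Y_3[1]$ on line $1$.
\item[(d)] If $i=1$, there is a class in $\pi_{18}L_{K(2)}A_1$ with component $Y_3[1]$ on line $2$.
\end{itemize}
\end{Proposition}
\begin{proof}
We have $BP_*A_1=BP_*/(2,v_1)\{x_0,x_2\}$, with $dx_2=t_1x_0$ in the cobar complex. Filter it by monomials in $v_2,v_3,\dots$. This bounds $\Ext^{s,2t}(BP_*A_1)$ by a sum of groups $\Ext_{\A_*}^{s,t-m}(H_*V(0))$, one for each monomial of degree $2m$. By Adams' vanishing theorem \cite{Ada}, the group $\Ext_{\A_*}^{s,t}(H_*V(0))$ is zero for $t<3s-3$, and for $t<12$ when $s=4$, and for $t<14$ when $s=5$. So the Adams--Novikov $\mathrm{E}_2$-term of $A_1$ vanishes in filtrations $s\ge4$ through stem $19$. In particular, its classes of filtration one in stems $11$ and $19$ are permanent cycles.

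Put $t_2'=t_2+t_1^3$ and $t_3'=t_3+t_1t_2^2+t_1^4t_2+t_1^7$. The standard formulas \cite[\S4.3]{Rav} give, modulo $(2,v_1)$,
\begin{gather*}
dv_3=v_2t_1^4+v_2^2t_1,\qquad dt_2=t_1|t_1^2,\qquad dt_2'=t_1^2|t_1,\\
dt_3'=t_2'^{\,2}|t_1+t_1^4|t_2'+v_2t_1^2|t_1^2,\qquad d(t_1t_2)=t_2|t_1+t_1|t_2'+t_1^2|t_1^2 .
\end{gather*}

(a) The cocycle $v_2(t_1^2x_2+t_2'x_0)$ lies in stem $11$. Its value at $-1\in C_2$ is non-zero, so it has non-zero image in $\pi_{11}(R_0\wedge A_1)=\F_4\{X_5[6]\}$. By Theorem \ref{pham}, $tmf_{11}A_1=\Z/2$, and its generator lifts to a class $e\in\pi_{11}A_1$ of order $2$. Thus $e$ maps to $X_5[6]$.

The class $\chi$ survives to $\pi_{-1}L_{K(2)}V(0)$ \cite[Theorem 8.2.1]{BGH}. Its component on line $0$ lies in a zero group. Its component on line $1$ is a unit, because $\chi(\alpha)\ne0$. For $x\in\pi_nA_1$ of order $2$, let $\chi x$ be the image of $\chi$ under an extension $\Sigma^nV(0)\to A_1$ of $x$. By naturality, $\chi e$ is the required class.

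(b) The Gross--Hopkins dual of $E^{hG}$ is $\Sigma^{22}E^{hG}$ as a module; see \cite{MR} and \cite[Chapter 10]{BR}. Under this duality the transfer corresponds to restriction. Now $\Sigma^6DA_1$ is a version $A_1'$ of $A_1$. So the transfer into $\pi_{-27}(E^{hG}\wedge A_1)$ is Pontryagin dual to restriction from $\pi_{11}(E^{hG}\wedge A_1')$, which is non-zero by (a). The source of this transfer is spanned by $X_1[4]$.

(c) The formulas above show that
\[
(v_3t_1^2+v_2t_2'^{\,2}+v_2^2t_2)\,x_2+(v_3t_2'+v_2t_3'+v_2^2t_1t_2)\,x_0
\]
is a cocycle. Let it detect $\xi$. Since $tmf_{19}A_1=0$, the class $\xi$ lifts to $\X_1$. The coefficient of $x_2$ takes the value $(b^2+b)v_2^3=v_2^3$ at $\alpha$, so it restricts to $v_2^3\chi$ on $\St^1$. The first map of the resolution is $1-\alpha$. So the component of $\xi$ on line $1$ maps to $v_2^3x_2$ in $E_{20}A_1$, and it is therefore $Y_3[1]$.

(d) We first show that $2\xi=0$. The bound above shows that $\Ext^{3,22}(BP_*A_1)$ is spanned by the double of $c_0$. This class detects $\bar\sigma\in\pi_{19}S^0$ on the bottom cell. So in every version $2\xi$ is $0$ or $\bar\sigma x_0$.

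As $\pi_{19}\cE_0=0$, the class $\bar\sigma$ has a component in $\pi_{20}E^{hC_6}$. Modulo order $15$ this group is $\F_4$, generated by $\bar u^{12}\mu^8a^4$. So $\bar\sigma x_0$ has component $cX_0[4]$ on line $1$, with $c$ independent of the version. On the other hand, $2\xi$ has component $(i+1)X_0[4]$. The case $i=0$ forces $c\ne0$, and the case $i=1$ then forces $2\xi=0$.

So for $i=1$ we can form $\chi\xi$. It lifts to $\X_2$, because $\pi_{19}(R_0\wedge A_1)=0$. The coefficient of $x_2$ in its class in $H^2(\St^1,E_{20}A_1)$ is $v_2^3\chi^2\ne0$. So its Adams--Novikov filtration is exactly $2$. The maps $\X_2\to\X_1\to\X$ are zero on Morava modules, and $\X_2\to\Sigma^{-2}\cE_2$ is injective on them, also after smashing with $A_1$. Hence the component of $\chi\xi$ on line $2$ is non-zero in $E_{20}A_1$, and it is $Y_3[1]$.
\end{proof}

\subsection{The topological duality spectral sequence}
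We first fix $\vartheta$. In $A_1[11]$, the class $\vartheta_2X_4[2]$ is a multiple of $X_0[6]$. The coefficient does not depend on $l$, since the leading term of $\vartheta_2$ is a polynomial in $2,D_1,D_2,D_3$. Also $D_2^2X_4[2]=X_0[6]$. We add a multiple of $r_4D_2$ to $\vartheta$ so that $\vartheta_2X_4[2]=0$.

We now realise the generators and relations in $\cC$. Let $Q^0=B\wt0$, and let $Q^1$ be the cofiber of
\[
(D_1,D_2,D_3)\colon B\wt1\oplus B\wt2\oplus B\wt3\longrightarrow Q^0 .
\]
The spectrum $\Sigma^3\X_2$ is the cofiber of $\tr\circ D_3$, and $\tr\circ D_1=\tr\circ D_2=0$. So $\psi$ extends to a map $\Gamma Q^1\to\Sigma^3\X_2$ which, on $1$-cells, is the projection onto the third one.

Each of the relations $r_2,r_4,r_6,\vartheta$, of weight $m$ say, lifts to a map $\Sigma B\wt m\to Q^1$. By Lemma \ref{dual}, its composite to $\Sigma^3\X_1$ is $\psi\phi$ for an operator $\phi$ of degree one from $R_{-m}$ to $R_0$. The order of $\phi$ is positive and congruent to $m$ modulo $3$, so it is at least $m-3$. By Proposition \ref{cat}(a), we can subtract $\phi$ from the lift, and the composite becomes null. Attach $2$-cells along these four corrected lifts. We obtain $Q\in\cC$ and an extension
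\[
\psi\colon\Gamma Q\longrightarrow\Sigma^3\X_1 .
\]
Let $P\subset Q$ be the union of $Q^1$ and the cell of $\vartheta$. On this cell, $\psi$ induces a map $h\colon R_0\to\cE_1$ with $\Theta h=\Theta$, for a suitable orientation. By Lemma \ref{dual}(a), $h-1$ factors through $\cE_0\to\cE_1$. By Theorem \ref{pham}(c), $h$ is therefore the identity on $\pi_*(R_0\wedge A_1)$.

\begin{Lemma}\label{lift}
Let $y\in\pi_q(R_0\wedge A_1)$ have order $o$, with $q\ge0$.
\begin{itemize}
\item[(a)] Suppose that $j=1$ or $q=12$. Then some $\tilde y\in\Pi^{o+3+3q}_{q+1}Q^1$ projects to $y$ on the third $1$-cell. Thus $\psi\tilde y$ has component $y$ on line $2$.
\item[(b)] Suppose that $\Theta y=0$, and that $j=1$ or $q=11$. Then some $\tilde y\in\Pi^{o+6+3q}_{q+2}P$ projects to $y$ on the $2$-cell. Thus $\psi\tilde y$ has component $y$ on line $1$.
\end{itemize}
\end{Lemma}
\begin{proof}
We may assume that $y$ is detected by a basis element $X[n]$. We use the identities
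\begin{equation}\label{hit}
\begin{gathered}
X_0[m+1]=D_1X_1[m],\qquad X_2[m+1]=D_1Y_3[m],\\
X_3[m+1]=D_1X_4[m],\qquad X_1[5]=D_2Y_3[3].
\end{gathered}
\end{equation}
When the left side has positive height, there are no terms of higher order, by \eqref{height}.

(a) If $D_3y=u_1D_1y$ is non-zero, it is one of $X_0[4]$, $X_0[5]$, $X_0[6]$, $X_1[5]$, $X_3[9]$. By \eqref{hit}, there are $y_1,y_2$ of orders $o+2$ and $o+1$ with $D_1y_1+D_2y_2+D_3y=0$. So $(y_1,y_2,y)$ lifts to $Q^1$ at the stated level.

(b) Put $\ell=o+6+3q$. We must show that the image $\partial y\in\Pi^\ell_{q+1}Q^1$ of $y$ under the attaching map is zero. Its projection to the $1$-cells is $(\vartheta_1y,\vartheta_2y,0)$. The operator $\vartheta_1$ raises height by $10$, so $\vartheta_1y=0$. The operator $\vartheta_2$ raises height by $8$, so it could only be non-zero on $Y_3[1]$ or $X_4[2]$. There is no class of height $6$ in the stem of $Y_3[1]$, and we arranged that $\vartheta_2X_4[2]=0$.

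Hence $\partial y$ comes from a class of order $o+3$ in $\pi_{q+1}(R_0\wedge A_1)$. This class is a combination of the $X'[n+3]$ with $|X'|=|X|-2$. The possibilities are
\[
X_0[5],\quad X_0[6],\quad X_1[4],\quad X_1[5],\quad X_2[5],\quad X_2[6],\quad X_3[8],\quad X_3[9].
\]
By \eqref{hit}, all but $X_1[4]$ vanish in $\Pi^\ell_{q+1}Q^1$. This leaves the case $j=1$, $y=Y_3[1]$, $q=20+48k$ and $\partial y=cX_1[4]$.

Let $k=0$. Applying $\psi$ gives $d_2y=c\tr(X_1[4])$ in the duality spectral sequence. By (a), no $d_1$ hits line $3$. By Proposition \ref{tests}(c), $d_2y=0$; here we use that $X_0[4]$, the other class in this stem, has already been lifted. So $c=0$ by Proposition \ref{tests}(b).

For $k>0$ we use periodicity on the Adams $\mathrm{E}_2$-term. By \cite[Corollary 3.8]{BEM}, $w_2$ lifts to $\Ext_{\A_*}(H_*A_1,H_*A_1)$. This lift acts on the layers of $M\otimes\sF A_1$, naturally in $M\in\cC$. On the non-equivariant $\mathrm{E}_2$-term of $B\wedge A_1$ it acts as $v_2^8$. The class $Y_3[1]$ is alone in its stem and order, and it restricts to $v_2^{3+8k}x_2$. So $w_2^k$ carries the class for $k=0$ to $y$.

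Therefore $\partial y$ vanishes in the layer, and so it comes from $\Pi^{\ell+3}_{q+1}Q^1$. That group is built from classes of order at least $o+6$ in stems $q$ and $q+1$. It is zero by \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tdss}]
No differential leaves line $0$, by Theorem \ref{pham}(c). By Lemma \ref{lift}, all classes on line $2$ and all classes of $\ker\Theta$ on line $1$ are permanent cycles. The remaining differential is given by Proposition \ref{d1}. Listing the stems $17n+|X|$ from the table gives the numbers $k_q$.
\end{proof}

\subsection{The action of $\rho$ on the top line}
In this section $A_1$ is any version. We need the following refinement of Theorem \ref{pham}(c). Its proof is a variant of the vanishing line argument of \cite{Ph19}.

\begin{Lemma}\label{modw}
If $y\in tmf_*A_1$ and $wy=0$, then $y$ lifts to a class $x\in\pi_*A_1$ with $wx=0$. Moreover, $w$ is non-zero on the bottom cell of $tmf\wedge A_1$.
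\end{Lemma}
\begin{proof}
For a class in stem $n$ and Adams filtration $s$, put $\delta=n-6s$. By Theorem \ref{pham}(a), the module $N=\Ext_{\A(2)_*}(H_*A_1)$ lies in $\delta\le0$. Its $\F_2[g]$-free generators have $\delta\ge-7$, and its $g$-torsion has $-7\le\delta\le-3$. Since $\delta(g)=-4$, the map $N\to g^{-1}N$ is onto for $\delta\le-4$ and injective for $\delta\le-8$.

In $tmf$ the class $w$ is detected by $\gamma g$, which has $\delta=-9$, and $\gamma$ divides $g^2$ in $\Ext_{\A(2)_*}(\F_2)$ \cite{BR}. So $\gamma g$ is invertible on $g^{-1}N$. Hence on $N$ its cokernel lies in $\delta\ge-12$, and its kernel is the $g$-torsion. In particular $\gamma g$ is non-zero on the bottom cell. A differential hitting this class would start at $\delta>0$, which proves the second statement.

Let $M=A_1/w$, filtered as the cofiber of a map of Adams filtration $9$. The $\mathrm{E}_2$-term of $tmf\wedge M$ consists of the cokernel above and of the kernel shifted by $(46,8)$. The shifted kernel has $-9\le\delta\le-5$. So the whole term lies in $-12\le\delta\le0$.

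The cofiber $\overline{tmf}$ of the unit is $7$-connected, so each stage of the algebraic $tmf$-resolution raises $\delta$ by at least $1$. Thus $\mathrm{E}_2(M)$ lies in $\delta\ge-12$, and $\mathrm{E}_2(\overline{tmf}\wedge M)$ lies in $\delta\ge-4$. The classes of $\mathrm{E}_2(tmf\wedge M)$ with $\delta\ge-4$ come from $N$, and so from $\mathrm{E}_2(M)$ by Theorem \ref{pham}(b).

It follows that $tmf\wedge M\to\overline{tmf}\wedge M$ is zero on $\mathrm{E}_2$-terms, and so raises the filtration of every homotopy class. The image of such a class has $\delta\le-6$, and is therefore zero. So $\pi_*M\to tmf_*M$ is onto. Now lift $y$ to the top copy of $A_1$ in $tmf\wedge M$, then to $\pi_*M$, and project back to $A_1$.
\end{proof}

Let $L$ be the image of $\pi_*(\X_3\wedge A_1)$ in $\pi_*(\X\wedge A_1)$.

\begin{Proposition}\label{top}
The edge homomorphism maps $(\rho-1)L$ isomorphically onto $w\cdot\pi_*(E^{hG_{24}}\wedge A_1)$. In particular, a class of $(\rho-1)L$ that lifts to $\X_1\wedge A_1$ is zero.
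\end{Proposition}
\begin{proof}
We have $\pi_{45}\X_3=\pi_0E^{hG}=W[[J]]$, where $J=c_4^3/\Delta$. Write $\iota(p)\in\pi_{45}\X$ for the image of $p\in W[[J]]$, and put $\iota=\iota(1)$. The group $\pi_{45}\cE_0\cong\F_4$ is generated by $w$, and $\pi_{46}E^{hC_6}=\pi_{47}E^{hC_6}=0$. So
\[
(\rho-1)\iota=cw+\iota(p),\qquad c\in W,\quad p\in W[[J]].
\]

\textbf{Step 1: $p\in(4,J)$.} For $g\in K$ we have $t_1(g)\in(2,u_1)$. So the ideal $(4,u_1)$ is $K$-invariant, and $K$ acts trivially on $U=E_{48}/(4,u_1)\cong W/4$. A class of $\pi_{45}\X$ of Adams--Novikov filtration at least $3$ has an image in $H^3(K^1,U)\cong U$, and $\rho$ acts trivially on this group. Over $K^1$, the algebraic duality resolution is a free resolution whose last term has rank one. By the geometric boundary theorem, $\iota(p)$ maps to $p(0)$ times a fixed generator. So it suffices to show that $w$ maps to zero.

We compare the two Adams filtrations as in \cite{Mil}. Let $I=(2,v_1,v_2,\dots)$, and apply stage $54$ of the non-equivariant functor $\sF$ to $BP^{\wedge\bullet+1}$. The class $w$ lifts to the totalisation. In stem $45$, the associated spectral sequence starts from the groups $\Ext^{s,45+s}(I^{9-s})$.

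The comodule $BP_*/I^8$ has no primitives in positive degrees, since the only primitives in $\gr BP_*$ are the powers of $v_0$. So the group for $s=1$ injects into $\Ext^{1,46}(BP_*)$, whose generator $\alpha_{23}$ supports a $d_3$. Hence $w$ is represented by a normalised $3$-cocycle of degree $48$ with coefficients in $I^6$.

Restrict this cocycle to $K^1$ and reduce modulo $(4,u_1)$. A coefficient monomial that survives contains at most one factor $2$. If it contains none, its degree is at least $36$. Then two of the three tensor factors are divisible by $t_1$, and the term vanishes. If it contains one, its degree is at least $30$. Then only $t_2|t_2|t_2$ can contribute, and it gives a multiple of $2\chi^3$. This is zero on $K^1$.

\textbf{Step 2: $(4,J)$ annihilates $\pi_*(E^{hG}\wedge A_1)$.} The identity of $Y$ has order $2$, so $4$ annihilates $A_1$. For the curve $y^2+a_1xy+a_3y=x^3$, the form $a_1a_3$ vanishes at the cusp of width $3$ and equals $c_4/3$ at the other cusp. So its trace to level one is $c_4/3$. After conjugating by $\pi$, we see that $J$ is the transfer of an element of $\pi_0R_0$ of order at least $6$. That element annihilates $\pi_*(R_0\wedge A_1)$ by \eqref{vanish}. The claim follows by Frobenius reciprocity.

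\textbf{Step 3: $c$ is a unit.} Let $r\colon\pi_{45}\X\to\pi_{45}E^{hG}\cong\F_4$ be restriction. Multiples of $J$ are transfers, and $\pi_{-3}F(R,E^{hG})=0$. So $r$ vanishes on $\iota((2,J))$. By \cite[Lemma 4.1]{BG}, the map
\[
\pi_{45}\X\to\pi_{45}E^{hG_{24}}\times\pi_{45}E^{hG}
\]
is onto. Hence $r$ is non-zero on the image of $\pi_{45}\X_3$, and so $r(\iota)\ne0$. On the other hand, $\iota$ restricts to zero on $G_{24}$, and $\rho^{-1}G\rho$ is conjugate to $G_{24}$ in $\St^1$. So $r(\rho\iota)=0$. It follows that $c\,r(w)\ne0$.

By Theorem \ref{pham}(c), in large stems $L$ consists of the products $\iota x$ with $x\in W\otimes\pi_*A_1$. Such a product depends only on the image $y$ of $x$ in $W\otimes tmf_*A_1$. By the three steps,
\[
(\rho-1)(\iota x)=c\,wx ,
\]
and the edge homomorphism sends this to $c\,wy$. If $wy=0$, then Lemma \ref{modw} lets us choose $x$ with $wx=0$.
\end{proof}

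\subsection{The action of $\rho$ on the middle lines}
From now on we view $\psi$ as a map to $\Sigma^3\X$. The complex $Q$ and the constants below do not depend on $A_1$, so we may evaluate each constant on whichever version is convenient.

\begin{Proposition}\label{line2}
There is a map $f\colon Q^1\to Q^1\wt{-6}$ in $\cC$, given on $1$-cells by the matrix of Proposition \ref{alg}, such that $\psi f=(\rho-1)\psi$. Consequently, $\rho$ fixes the classes $\psi\tilde y$ of Lemma \ref{lift}(a).
\end{Proposition}
\begin{proof}
By Propositions \ref{cat} and \ref{alg}, the operator $\rho-1$ and the matrix define some map $f$. By Lemma \ref{dual}(b), the difference $(\rho-1)\psi-\psi f$ vanishes on the $0$-cell. On the $1$-cells it is therefore given by maps $\psi\delta_n$, where $\delta_n$ is an operator of degree one from $R_{-n}$ to $R_0$.

By changing the homotopy used to define $f$, we can change $\delta_n$ by any operator of order at least $n+3$. We can also change it by $D_1\cR_1+D_2\cR_1$, which $\psi$ annihilates. In orders at most $3$, the group $\gr\cR_1$ is spanned by $\beta$, $D_1\beta$, $D_2\beta$ and $\beta u_1$. So we may assume that
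\[
\delta_1=c_1\beta,\qquad\delta_2=0,\qquad\delta_3=c_3\beta u_1,\qquad c_1,c_3\in\F_4 .
\]

Suppose that stem $q$ contains a non-zero class of order $o$. Let $\tilde y\in\Pi^{o+3+3q}_{q+1}Q^1$ project to $(y_1,y_2,y_3)$. The group containing $f\tilde y$ is built from classes of order at least $o+6$ in stems $q$ and $q+1$. So $f\tilde y=0$ by \eqref{vanish}, and
\begin{equation}\label{effect}
(\rho-1)\psi\tilde y=\psi(c_1\beta y_1+c_3\beta u_1y_3).
\end{equation}

Now take $A_1[11]$, $q=20$ and $o=9$. We have
\[
D_1X_1[3]=D_2X_2[2]=D_3Y_3[1]=X_0[4],\qquad\beta X_1[3]=\beta u_1Y_3[1]=X_1[4].
\]
Moreover $\psi(X_1[4])\ne0$, by Proposition \ref{tests}(b) and Theorem \ref{tdss}.

Choose $\tilde y$ over $(X_1[3],X_2[2],0)$. Then $\psi\tilde y\in L$. By \eqref{effect}, the class $c_1\psi(X_1[4])$ lies in $(\rho-1)L$. It also lifts to $\X_1$, so $c_1=0$ by Proposition \ref{top}.

Next choose $\tilde y$ over $(X_1[3],0,y_3)$. Here $y_3$ is the component of the class of Proposition \ref{tests}(d), scaled to have leading term $Y_3[1]$. Then $\psi\tilde y$ is a fixed class plus an element of $L$. The same argument gives $c_3=0$.
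\end{proof}

\begin{Proposition}\label{line1}
The element $\rho$ fixes the classes $\psi\tilde y$ of Lemma \ref{lift}(b).
\end{Proposition}
\begin{proof}
Compose the attaching map of the cell of $\vartheta$ with $f$. The projection of the result to the $1$-cells is $f\vartheta$. By Proposition \ref{alg}, this is a combination in $\cC$ of the relations that are killed in $Q\wt{-6}$. So in $Q\wt{-6}$ the composite is homotopic to a map
\[
\kappa\colon\Sigma B\wt6\longrightarrow Q^0\wt{-6},
\]
that is, to an operator of degree one and order at least $9$.

Let $Q'$ be the pushout of $P\leftarrow Q^1\to Q\wt{-6}$. It is obtained from $Q\wt{-6}$ by attaching a $2$-cell along $\kappa$, so it contains the cofiber $P'$ of $\kappa$. By Proposition \ref{line2}, the maps $(\rho-1)\psi$ on $\Gamma P$ and $\psi$ on $\Gamma Q$ glue to a map $\psi'\colon\Gamma Q'\to\Sigma^3\X$. In particular $\psi\kappa=0$. By Lemma \ref{dual}(b),
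\[
\kappa=D_1\varepsilon_1+D_2\varepsilon_2+D_3\varepsilon_3,\qquad\varepsilon_n\in\cR_1 .
\]
Any such expression gives a map $\varepsilon\colon\Gamma P'\to\Gamma Q^1$ that extends the identity of the $0$-cell. The maps $\psi'$ and $\psi\varepsilon$ differ on the top cell of $\Gamma P'$ by $\psi\varepsilon_0$, for an operator $\varepsilon_0$ of degree two on $R_0$. The order $3$ part of $\gr\cR_2$ is spanned by $D_1\beta^2$, which $\psi$ annihilates. So we may take $\ord\varepsilon_0\ge6$.

Let $y$ and $\tilde y$ be as in Lemma \ref{lift}(b), and put $\ell=o+6+3q$. The $d$-cells of $Q\wt{-6}$ have weight at most $3d-6$. They contribute to $\Pi^\ell_{q+2}$ only classes of order at least $o+6$ in stem $q+2-d$. By \eqref{vanish},
\begin{equation}\label{zero}
\Pi^\ell_{q+2}(Q'/P')=0,\qquad\Pi^\ell_{q+2}(Q^1\wt{-6})=0 .
\end{equation}
So the image of $\tilde y$ in $Q'$ comes from some $y'\in\Pi^\ell_{q+2}P'$, which projects to $y$ on the top cell. As $\varepsilon_0y=0$ by \eqref{vanish}, we get
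\begin{equation}\label{final}
(\rho-1)\psi\tilde y=\psi(\varepsilon y').
\end{equation}
This class lifts to $\X_2$, and its component on line $2$ is $\pm\varepsilon_3y$.

Write $\varepsilon_3\equiv\beta(cu_1+c'D_2)$ modulo order $6$. Suppose that $y$ is the component of one of the classes of Proposition \ref{tests}(a) or (c), with $j=1$ in the second case. Then $\psi\tilde y$ differs from a fixed class by a class that lifts to $\X_2$. By Lemma \ref{lift}(a) and Proposition \ref{line2}, it is therefore a fixed class plus an element of $L$. By Proposition \ref{top}, the class \eqref{final} is zero. So $\varepsilon_3y$ lies in the image of $\Theta$. Now
\[
\varepsilon_3X_5[6]=cX_3[9],\qquad\varepsilon_3Y_3[1]=(c+c')X_1[4].
\]
By Proposition \ref{d1}, $X_3[9]$ is not in the image of $\Theta$ when $j=0$, and $X_1[4]$ never is. Hence $c=c'=0$, and $\ord\varepsilon_3\ge6$.

It follows that $D_1\varepsilon_1+D_2\varepsilon_2$ has order at least $9$. By Lemma \ref{orders}(c), we can choose $\varepsilon_1,\varepsilon_2$ again so that $\ord\varepsilon_n\ge9-n$ for all $n$. By Proposition \ref{cat}(a), the $\varepsilon_n$ are then maps $\Sigma B\wt6\to B\wt{n-6}$. So $\varepsilon$ can be taken to be a map $P'\to Q^1\wt{-6}$ in $\cC$. For every $y$, we now have $\varepsilon y'=0$ by \eqref{zero}. The result follows from \eqref{final}.
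\end{proof}

\begin{proof}[Proof of Theorem \ref{rho}]
Classes on line $0$ come from $W\otimes\pi_*A_1$, so they have fixed representatives. Propositions \ref{line2} and \ref{line1} give fixed representatives on lines $2$ and $1$. Hence the image of $\rho-1$ is $(\rho-1)L$. This is described by Proposition \ref{top}, and it is non-zero by Lemma \ref{modw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t_n$ and $s_n$ be the lengths of $\pi_nT$ and of $w\cdot\pi_{n-45}T$. We have $\pi_*(E^{hG_{24}}\wedge A_1)=W\otimes\pi_*T$. By Theorem \ref{tdss}, the $W$-module $\pi_n(\X\wedge A_1)$ has length
\[
h_n=t_n+k_{n+1}+k_{n+2}+t_{n-45}.
\]
By Theorem \ref{rho}, the kernel and the cokernel of $\rho-1$ on it have length $h_n-s_n$. By \eqref{fib}, the group $\pi_nL_{K(2)}A_1$ has length $(h_n-s_n)+(h_{n+1}-s_{n+1})$. Finally, $\pi_{n+1}(T/w)$ has length $(t_{n+1}-s_{n+1})+(t_{n-45}-s_n)$. Substituting gives the formula.
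\end{proof}

\end{document}
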